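\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\title{\bf A short proof that the norm one group of a\\ $p$-adic division algebra is not self-similar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ep}{\hfill $\square$}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Let $D$ be a noncommutative division algebra of finite dimension over $\Q_p$.
No open subgroup of the norm one group $SL_1(D)$ is self-similar.
This was proved by Noseda and Snopce when the center of $D$ is $\Q_p$, and by
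Weiss Behar and Zalaznik in general. We give an elementary proof, valid for every center,
in which the integrality of the weights of $sl_2$ takes the place of all results on
commensurators, rigidity, and automorphism groups. The same argument applies to the
associated $\Z_p$-Lie lattices. We also give a short proof of the result of Noseda and Snopce on
commutator subgroups of maximal subgroups of congruence subgroups.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a noncommutative division $\Q_p$-algebra $D$ of finite dimension.
We write $K$ for its center, $d$ and $e$ for the degree and the ramification index of $K/\Q_p$,
and $n\ges 2$ for the index of $D$, so that $\dim_K D=n^2$.
The elements of reduced norm $1$ form a compact group $SL_1(D)$, and those of reduced
trace $0$ form a Lie algebra $sl_1(D)$. Let $\Delta$ be the maximal order of $D$ and $\mathfrak p$ its maximal ideal,
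and put
$$
sl_1(\Delta)=sl_1(D)\cap\Delta,\qquad SL_1^l(D)=SL_1(D)\cap(1+\mathfrak p^l)\quad (l\ges 1).
$$
The purpose of this note is to explain, with as few tools as possible, why these objects are not self-similar.

A group $G$ is self-similar of index $\delta$ if it has a faithful self-similar action
on the rooted $\delta$-ary tree that is transitive on the first level, and it is self-similar if this holds for some $\delta$.
We only use the following standard reformulation; see \cite[Chapter 2]{Nek} or \cite[Proposition 2.1]{WZ}.
A virtual endomorphism of $G$ is a homomorphism $\varphi:H\to G$ defined on a subgroup $H$ of finite index,
and a subgroup $N$ is $\varphi$-invariant if $N\subseteq H$ and $\varphi(N)\subseteq N$.
Then $G$ is self-similar of index $\delta$ exactly when some virtual endomorphism with $[G:H]=\delta$
has no nontrivial invariant subgroup that is normal in $G$.

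\bigskip

Our main goal is a new proof of the next theorem. It is given in Section \ref{sAB}.

\begin{theoremx}\label{tA}
No open subgroup $G$ of $SL_1(D)$ is self-similar. More precisely, if $\varphi$ is a virtual endomorphism of $G$,
then $SL_1^{mne}(D)$ is $\varphi$-invariant for all large $m$.
\end{theoremx}

\noindent
For $K=\Q_p$ the non-self-similarity is the main theorem of Noseda and Snopce \cite[Theorem A]{NS23}, which settled a conjecture
from \cite{NS19}. Their proof combines the description of commensurators of $p$-adic analytic groups \cite{BEW}
with the description of the automorphisms of $sl_1(D)$ in \cite{KLP}. It does not extend to larger centers,
and they left that case as \cite[Conjecture D]{NS23}.
Weiss Behar and Zalaznik \cite{WZ} proved the conjecture. They use Pink's rigidity theorem \cite{Pink} to extend
$\varphi$ to an automorphism of $SL_1(D)$, and then they determine the algebraic automorphisms to show that the inner ones
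have finite index. They also prove a converse for isotropic groups, which we do not discuss.

Both proofs find out what $\varphi$ is, and this turns out to be unnecessary.
After extending scalars, an element of $sl_1(\Delta)$ is a combination, with integral coefficients,
of commuting matrices $e_{ii}-e_{nn}$. By the theory of $sl_2$, these matrices have integer eigenvalues in every representation.
So the differential of $\varphi$ sends integral elements to integral elements, and in a division algebra this means that
it preserves $sl_1(\Delta)$. The argument has no case distinctions, and it does not even use the simplicity of $sl_1(D)$.

The plan of passing to the Lie algebra and exhibiting an invariant congruence subgroup comes from \cite{NS23}.
The use of eigenvalues to obtain boundedness in anisotropic groups is a classical idea; see Prasad \cite{Pra}.
Our key statement, Lemma \ref{lkey}, could also be deduced from the known classification of the automorphisms of $sl_1(D)$
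\cite[Chapter X]{Jac}. What we contribute is a direct proof that bypasses this classification.

\bigskip

A virtual endomorphism of a $\Z_p$-Lie lattice $L$ is a homomorphism of $\Z_p$-Lie algebras $\varphi:M\to L$,
where $M$ is a subalgebra of finite index. Following \cite{NS19}, we call $L$ self-similar if, for some such $\varphi$,
no nonzero ideal $I$ of $L$ satisfies $I\subseteq M$ and $\varphi(I)\subseteq I$.
The analogue of Theorem \ref{tA} is also proved in Section \ref{sAB}.

\begin{theoremx}\label{tB}
No $\Z_p$-Lie subalgebra of finite index in $sl_1(\Delta)$ is self-similar.
\end{theoremx}

\noindent
For $K=\Q_p$ this is \cite[Theorem B]{NS23}. For general $K$ it contains \cite[Theorem 3.2]{NS23}, which treats
virtual endomorphisms of index $p$ of the lattices $p^m sl_1(\Delta)$, under a restriction on $p$ and $n$.
The classification results \cite[Theorems E, F, G]{NS23} depend on the long third section of that paper only
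through its Theorem 3.2, so Theorem \ref{tB} can replace that section in their proofs.

\bigskip

The last result is not needed for Theorems \ref{tA} and \ref{tB}. We prove it in Section \ref{sC}
in order to recover all of \cite[Theorem C]{NS23} as well.

\begin{theoremx}\label{tC}
Let $m\ges 1$ and $G=SL_1^{mne}(D)$.
\begin{enumerate}
\item If $p$ is odd, then $G$ is a uniform pro-$p$ group.
\item If $n\ges 3$ and $p\nmid n$, then $[H,H]=[G,G]=SL_1^{2mne+1}(D)$ for every subgroup $H$ of index $p$ in $G$,
that is, for every maximal proper closed subgroup.
\end{enumerate}
\end{theoremx}

\noindent
The hypothesis in \cite[Theorem C]{NS23} is $p\ges d(n^2-1)$, which implies $p>n$. The remaining assertion of that theorem,
that $G$ is not self-similar of index $p$, is a special case of Theorem \ref{tA}.
Item (1) is well known, and the computation of $[G,G]$ goes back to Riehm \cite{Riehm}.

\vspace{5mm}

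\noindent
\textbf{Notation.}
We abbreviate $\Lambda=sl_1(\Delta)$ and $U_m=SL_1^{mne}(D)$.
The word integral means integral over $\Z_p$. We fix an algebraic closure $C$ of $\Q_p$, and we write $e_{ij}$ for the matrix units.

\section{Proof of Theorem \ref{tA} and Theorem \ref{tB}}\label{sAB}

\subsection{Background}

We quote two textbook facts.
\begin{enumerate}
\item[(F1)] The maximal order $\Delta$ is the set of all integral elements of $D$. It is a $\Z_p$-lattice that spans $D$,
and $p\Delta=\mathfrak p^{ne}$ \cite[Sections 12--14]{Rei}.
\item[(F2)] In a finite dimensional representation of $sl_2(C)$, all eigenvalues of $e_{11}-e_{22}$ lie in $\Z$
\cite[Section 7.2]{Hum}.
\end{enumerate}
By (F1), the groups $U_m=SL_1(D)\cap(1+p^m\Delta)$ are normal in $SL_1(D)$ and form a base of open neighborhoods of $1$.
For $g=1+u$ and $h=1+v$ in $D^*$ we have
\begin{equation}\label{ecomm}
ghg^{-1}h^{-1}=1+(uv-vu)g^{-1}h^{-1},
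\end{equation}
whence $[U_a,U_b]\subseteq U_{a+b}$.

Let $m\ges 2$, or let $m\ges 1$ if $p$ is odd. The series $\exp$ and $\log$ are mutually inverse homeomorphisms
between $p^m\Delta$ and $1+p^m\Delta$, and the reduced norm of $\exp x$ is the exponential of the reduced trace of $x$. Hence
\begin{equation}\label{eexp}
U_m=\exp(p^m\Lambda).
\end{equation}
In particular $U_m\neq\{1\}$, because $n\ges 2$. Moreover, a subgroup of finite index in $SL_1(D)$ contains all $t$-th powers for
some $t\ges 1$, so it contains $\exp(tp^2\Lambda)=U_{2+v_p(t)}$. Thus every subgroup of finite index is open.

\subsection{Two lemmas}

The first lemma is the heart of the proof.

\begin{lemma}\label{lkey}
Every endomorphism $\psi$ of the $\Q_p$-Lie algebra $sl_1(D)$ satisfies $\psi(\Lambda)\subseteq\Lambda$.
\end{lemma}

\begin{proof}
The algebra $D\otimes_{\Q_p}C$ is a product of $d$ copies of $M_n(C)$, one for each embedding $\sigma:K\to C$.
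We view it as an algebra of block diagonal matrices in $M_{dn}(C)$. Then $sl_1(D)\otimes_{\Q_p}C$ is the product of
the $d$ copies of $sl_n(C)$, and the $C$-linear extension of $\psi$ is a representation of this Lie algebra on $C^{dn}$.
The minimal polynomial over $\Q_p$ of an element $y\in D$ is irreducible, and the eigenvalues of $y$ are among its roots.
Hence $y$ is diagonalizable, and by (F1) it lies in $\Delta$ if and only if its eigenvalues are integral.

Let $x\in\Lambda$. After a change of basis in each block, $x$ is diagonal with integral entries.
Each block has trace zero, so
$$
x=\sum_\sigma\sum_{i<n}c_{\sigma i}\,h_{\sigma i},
$$
where $h_{\sigma i}$ is the matrix $e_{ii}-e_{nn}$ placed in the block $\sigma$, and $c_{\sigma i}$ is the $i$-th diagonal entry
of that block of $x$. The matrices $e_{ii}-e_{nn}$, $e_{in}$, $e_{ni}$ span a copy of $sl_2(C)$, so by (F2) each
$\psi(h_{\sigma i})$ has its eigenvalues in $\Z$. The matrices $\psi(h_{\sigma i})$ commute, and so they can be made triangular simultaneously.
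Therefore every eigenvalue of $\psi(x)$ is a $\Z$-linear combination of the $c_{\sigma i}$, and is integral.
It follows that $\psi(x)\in\Delta\cap sl_1(D)=\Lambda$.
\end{proof}

The second lemma is the usual differentiation of a homomorphism; compare \cite[Chapter 9]{DDMS}.
We include the standard argument to keep the proof self-contained.

\begin{lemma}\label{ldiff}
Let $H$ be a subgroup of finite index in $SL_1(D)$, and let $\varphi:H\to SL_1(D)$ be a homomorphism.
There are an integer $r\ges 2$ and an endomorphism $\psi$ of the $\Q_p$-Lie algebra $sl_1(D)$ such that
$U_r\subseteq H$ and $\varphi(\exp x)=\exp\psi(x)$ for all $x\in p^r\Lambda$.
\end{lemma}

\begin{proof}
The preimage under $\varphi$ of an open subgroup has finite index, so it is open. Hence $\varphi$ is continuous.
Choose $r\ges 2$ with $U_r\subseteq\varphi^{-1}(U_2)$, and define a continuous map $\psi:p^r\Lambda\to p^2\Lambda$ by
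$\psi(x)=\log\varphi(\exp x)$. Then $\psi(tx)=t\psi(x)$ for $t\in\Z$. For $x,y\in p^2\Lambda$ and $k\ges 0$,
write $g=\exp(p^kx)$ and $h=\exp(p^ky)$, and put
$$
a_k(x,y)=p^{-k}\log(gh),\qquad b_k(x,y)=p^{-2k}\log(ghg^{-1}h^{-1}).
$$
Expanding the series shows that $a_k(x,y)\to x+y$ and $b_k(x,y)\to[x,y]$ as $k\to\infty$.
If $x,y\in p^r\Lambda$, then both sequences lie in $p^r\Lambda$, by (\ref{ecomm}) and (\ref{eexp}).
Since $\varphi$ is a homomorphism, we then have
$$
\psi(a_k(x,y))=a_k(\psi(x),\psi(y)),\qquad \psi(b_k(x,y))=b_k(\psi(x),\psi(y)).
$$
Passing to the limit, we see that $\psi$ preserves sums and brackets. Being continuous, it is $\Z_p$-linear,
and so it extends to an endomorphism of $sl_1(D)$.
\end{proof}

\subsection{Proof of the theorems}

\textbf{Proof of Theorem \ref{tA}.}
Let $\varphi:H\to G$ be a virtual endomorphism. As $SL_1(D)$ is compact, $H$ has finite index in it.
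Take $r$ and $\psi$ as in Lemma \ref{ldiff}, and let $m\ges r$. Then $U_m\subseteq H$, and Lemma \ref{lkey} gives
$$
\varphi(U_m)=\exp(p^m\psi(\Lambda))\subseteq\exp(p^m\Lambda)=U_m.
$$
So $U_m$ is a nontrivial $\varphi$-invariant normal subgroup of $G$. \ep

\bigskip

\noindent
\textbf{Proof of Theorem \ref{tB}.}
Let $L$ be a subalgebra of finite index in $\Lambda$, and let $\varphi:M\to L$ be a virtual endomorphism.
Choose $m$ with $p^m\Lambda\subseteq M$. Then $p^m\Lambda$ is a nonzero ideal of $L$.
Since $M$ spans $sl_1(D)$, the map $\varphi$ extends to an endomorphism of $sl_1(D)$, and
Lemma \ref{lkey} gives $\varphi(p^m\Lambda)\subseteq p^m\Lambda$. \ep

\begin{remark}
The essential property of division algebras here is (F1). In $M_n(K)$ the integral elements form an unbounded set,
because they include all nilpotent matrices. Accordingly, Theorem \ref{tB} fails for $sl_n$ over the ring of integers of $K$;
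see \cite{LN}.
\end{remark}

\section{Proof of Theorem \ref{tC}}\label{sC}

We replace the case analysis of \cite[Section 3]{NS23} by a count of ranks of bilinear forms on the congruence quotients.

\subsection{The congruence quotients}

Write $S_j=SL_1^j(D)$. We recall the following from \cite[Section 1.4]{PR}; see also \cite{Riehm}.
The field $\kappa=\Delta/\mathfrak p$ has degree $n$ over the residue field $k$ of $K$.
There is a generator $\Pi$ of $\mathfrak p$ with $\Pi^n\in K$, and conjugation by $\Pi$ induces a generator $\vartheta$ of
$\mathrm{Gal}(\kappa/k)$. Let $\kappa^0$ be the kernel of the trace $\kappa\to k$. For $j\ges 1$,
the map $1+\alpha\Pi^j\mapsto\alpha+\mathfrak p$ identifies $S_j/S_{j+1}$ with the $\F_p$-vector space
$$
V_j=\begin{cases}\kappa&\text{if } n\nmid j,\\ \kappa^0&\text{if } n\mid j.\end{cases}
$$
By (\ref{ecomm}), we have $[S_a,S_b]\subseteq S_{a+b}$, and the group commutator induces the bracket
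\begin{equation}\label{ebr}
V_a\times V_b\to V_{a+b},\qquad [\alpha,\beta]=\alpha\vartheta^a(\beta)-\beta\vartheta^b(\alpha).
\end{equation}

\begin{lemma}\label{lrank}
Assume that $n\ges 3$ and $p\nmid n$, and let $l$ be a positive multiple of $n$. For $a\ges l$, let $W_a\subseteq V_a$ be
subspaces whose codimensions over $\F_p$ have sum at most $1$. Then, for each $j>2l$, the brackets $[W_a,W_{j-a}]$
with $l\les a\les j-l$ span $V_j$.
\end{lemma}

\begin{proof}
Suppose not. Then some nonzero linear form $\chi:V_j\to\F_p$ vanishes on all these brackets.
Write $\chi(\gamma)=\Tr(c\gamma)$, where $c\in\kappa^*$ and $\Tr$ is the trace $\kappa\to\F_p$.
Let $r_a$ be the rank of the bilinear form $\chi([\alpha,\beta])$ on $V_a\times V_{j-a}$, and note that $r_a=r_{j-a}$.
This form vanishes on $W_a\times W_{j-a}$, so $r_a\les\mathrm{codim}\,W_a+\mathrm{codim}\,W_{j-a}$. Hence
\begin{equation}\label{esum}
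\sum_{a=l}^{j-l}r_a\les 2.
\end{equation}

If $n\mid j$, then $c\notin k$, since $\chi$ is nonzero on $\kappa^0$. For $a=l+1$ the form is
$$
\Tr\big(c\alpha\vartheta(\beta)-c\beta\vartheta^{-1}(\alpha)\big)=\Tr\big((c-\vartheta(c))\,\alpha\,\vartheta(\beta)\big)
$$
on $\kappa\times\kappa$. It is nondegenerate, so $r_{l+1}\ges n\ges 3$, against (\ref{esum}).

If $n\nmid j$, then for $a=l$ the form is $\Tr\big(c(\alpha-\vartheta^j(\alpha))\beta\big)$ on $\kappa^0\times\kappa$.
Thus $r_l$ is the dimension of $(1-\vartheta^j)(\kappa^0)$. Since $p\nmid n$, we have $\kappa=k\oplus\kappa^0$, and so this space equals
$(1-\vartheta^j)(\kappa)$. Its dimension over $k$ is $n-\gcd(n,j)\ges 2$.
As $l\neq j-l$, the sum in (\ref{esum}) is at least $r_l+r_{j-l}\ges 4$, again a contradiction.
\end{proof}

\subsection{Proof of the theorem}

\textbf{Proof of Theorem \ref{tC}.}
Put $l=mne$, so that $G=U_m=S_l$ is a pro-$p$ group. An open subgroup of $G$ contains some $U_r$ with $r\ges 2$.
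By (\ref{eexp}) its Frattini subgroup contains $U_{r+1}$, and so it is open.
Consequently, every open subgroup of $G$ is topologically finitely generated, and its commutator subgroup is closed
\cite[Propositions 1.14 and 1.19]{DDMS}.

(1) Let $p$ be odd. By (\ref{eexp}), $G$ is torsion-free and its $p$-th powers form the group $U_{m+1}$,
which contains $[G,G]$ because $[G,G]\subseteq U_{2m}$. So $G$ is finitely generated, powerful, and torsion-free, which means that it is uniform
\cite[Theorem 4.5]{DDMS}.

(2) The bracket (\ref{ebr}) vanishes on $V_l\times V_l$, so $[H,H]\subseteq[G,G]\subseteq S_{2l+1}$.
For $a\ges l$, let $W_a$ be the image of $H\cap S_a$ in $V_a$. We have $[V_a:W_a]=[HS_a:HS_{a+1}]$ and $[G:H]=p$,
so the codimensions of the $W_a$ have sum at most $1$. Lemma \ref{lrank} now gives $S_j\subseteq[H,H]S_{j+1}$ for all $j>2l$.
Since $H$ is open, $[H,H]$ is closed, and therefore it contains $S_{2l+1}$. \ep

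\end{document}
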